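\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Res}{\operatorname{Res}}

\title[On angles determined by fractal sets]{On angles determined by fractal sets in high dimensions via sum-product and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iosevich, Mourgoglou and Palsson showed that no angle is overrepresented in a subset of $\R^d$ of dimension above $\frac{d+1}2$, and that this can fail below $\frac d2$. We prove that the threshold is $\frac d2+o(1)$ as $d\to\infty$. For obtuse angles and large $d$ it is at most $(\frac12-c_0)d$, with $c_0>0$ absolute. Consequently, for large $d$, a compact set of dimension greater than $(\frac12-c_0)d$ determines a whole interval of angles. The best earlier threshold, even for positive Lebesgue measure, was $\frac d2$. A separate argument lowers that threshold in every dimension $d\ge3$.
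\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the distribution of the angles formed by triples of points of a thin subset of $\R^d$.

\begin{definition}
Let $\theta(x,y,z)\in[0,\pi]$ be the angle between $y-x$ and $z-x$, and let $\mathcal A(E)$ be the set of its values on triples of distinct points of $E$. A compactly supported probability measure $\mu$ is \emph{$s$-Frostman} if $\mu(B(x,r))\le C_\mu r^s$ for all $x,r$. An angle $\alpha$ is \emph{equitably represented} for $\mu$ if
$$\mu\times\mu\times\mu\,\{|\theta-\alpha|\le r\}\lesssim r\qquad(r>0).$$
\end{definition}

There are two questions. How large must $s$ be for an angle to be equitably represented, and how large must $\dim_{\mathcal H}E$ be for $\mathcal A(E)$ to have positive Lebesgue measure?

Iosevich, Mourgoglou and Palsson \cite{IMP} obtained the threshold $\frac{d+1}2$ for both. They showed that $\frac\pi2$ need not be equitably represented when $s<\frac d2$, and asked whether $\frac{d+1}{2}$ can be lowered. For the second question, Iosevich and Palsson \cite{IP} gave the threshold $\frac d2$, and M\'ath\'e \cite{Ma} constructed a set of dimension $\frac d6$ with a null angle set. See \cite{H+} for sets that contain a prescribed angle. We know of no better bounds in the literature. The number $\frac d2$ is also the threshold in Falconer's distance problem, recently settled in \cite{OAI}; that work is not used here.

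The main result is the following.

\begin{theorem}\label{main}
\textup{(a)} For every $\varepsilon>0$ there is $d(\varepsilon)$ such that, if $d\ge d(\varepsilon)$ and $s\ge\frac d2+\varepsilon$, then every $\alpha\in[0,\pi]$ is equitably represented for every $s$-Frostman measure on $\R^d$.

\textup{(b)} There are absolute constants $c_0>0$ and $d_0$ such that, if $d\ge d_0$ and $s\ge(\frac12-c_0)d$, then every $\alpha\in(\frac\pi2,\pi]$ is equitably represented for every $s$-Frostman measure on $\R^d$.
\end{theorem}

\begin{corollary}\label{cor}
If $d\ge d_0$ and $E\subset\R^d$ is compact with $\dim_{\mathcal H}E>(\frac12-c_0)d$, then $\mathcal A(E)$ contains an interval.
\end{corollary}

In low dimensions we have a smaller gain. It comes from combining theorems of Ren \cite{Ren} and of Du and Zhang \cite{DZ}.

\begin{theorem}\label{alld}
If $d\ge3$ and $E\subset\R^d$ is compact with $\dim_{\mathcal H}E>\frac d2-\frac14+\frac3{8d-4}$, then $\mathcal A(E)$ has positive Lebesgue measure.
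\end{theorem}

Theorem \ref{main} rests on a Fourier estimate. By scaling, let $\mu$ be supported in the unit ball $B$. Let $x,y,z$ be independent with law $\mu$, write $e(u)=e^{2\pi iu}$, and put
$$a=|x-y|^2,\quad b=|x-z|^2,\quad c=|y-z|^2,$$
$$h_k=a+b-c-2k\sqrt{ab}=2\sqrt{ab}\,(\cos\theta-k).$$
Let $F_0(t)=\E\, e(th_0)$, and let $F_k(t)=\E[a^{-1/2}e(th_k)]$ for $k\ne0$.

\begin{theorem}\label{fourier}
Assume either the hypotheses of Theorem \ref{main}\textup{(a)} and $-1<k<1$, or those of Theorem \ref{main}\textup{(b)} and $-1<k<0$. Then for some $\gamma>0$,
$$\int_\lambda^{2\lambda}|F_k(t)|\,dt\lesssim\lambda^{-\gamma}\qquad(\lambda\ge1).$$
The constant depends on $\mu$ only through $C_\mu$. For $k\in(-1,0)$ the bound is locally uniform in $k$, and it persists if $x,y,z$ are restricted to three Borel sets.
\end{theorem}

This in turn follows from a statement saying that few frequencies matter. For measures $\nu,\nu'$ on $B$ and a large number $R$, let
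$$\beta_t(\nu,\nu')=\sup_{|f|,|g|\le1}\Big|\iint e(t\,x\cdot y)f(x)g(y)\,d\nu(x)\,d\nu'(y)\Big|,$$
$$\Res(\nu,\nu')=\{t\in[-R,R]:\beta_t(\nu,\nu')\ge R^{-10}\}.$$
This set of \emph{resonances} is closed and symmetric. Call $t$ \emph{high} if $R^{1-200/d}\le|t|\le R$.

\begin{theorem}\label{res}
For each $0<\sigma\le10^{-4}$ there is $c(\sigma)\in(0,10^{-6}]$ with the following property. Let $1\le D\le c(\sigma)d$, let $\mu$ be $s$-Frostman on $B$ with $s\ge\frac{d-D}2$, and let $R\ge R_0(\sigma,d,D,C_\mu)$. Then $\mu=\mu_0+\sum_{i\ge1}p_i\mu_i$, where the finitely many terms are restrictions of $\mu$ to disjoint sets, the $\mu_i$ with $i\ge1$ are probability measures, and $\beta_t(\mu,\mu_0)<R^{-10}$ for all high $t$. Moreover, write $\Res_{ij}=\Res(\mu_i,\mu_j)$ for $i,j\ge1$. Whenever $\Res_{il}$ and $\Res_{jl}$ both contain high frequencies:
\begin{itemize}
\item[(i)] $|\Res_{ij}|\le R^{2\sigma}$;
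\item[(ii)] if $\Res_{ij}$ contains some $t\ge R^\sigma$, then $|\Res_{jl}|\le R^{0.499}$.
\end{itemize}
\end{theorem}

\begin{remark}
The pieces $\mu_i$ are dense in approximate groups. If there are many resonances, Bourgain's sum-product theory \cite{Bo} makes such a group almost invariant under all dilations, by a ring argument in the spirit of \cite{BKT}. An entropy argument then finds a large flat disc inside the group. That disc would have to be orthogonal to itself. The entropy argument borrows the fibring method of Gowers, Green, Manners and Tao \cite{GGMT}. Its aim, to pass from a family of commensurable groups to an invariant one, is that of the theorem of Schlichting \cite{Sch} and Bergman and Lenstra \cite{BL}.
\end{remark}

\subsection{Sharpness of results}

By the example in \cite{IMP}, the number $\frac d2$ in Theorem \ref{main}(a) cannot be lowered, and (b) fails for $\frac\pi2$. Lenz-type configurations of orthogonal spheres show that (b) also fails for every acute angle, and that $c_0\le\frac16$.

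\begin{theorem}\label{sharp}
Let $d\ge8$. For each $\alpha\in(0,\frac\pi2)$ there is a $(\lfloor\frac d2\rfloor-1)$-Frostman measure for which $\alpha$ is not equitably represented. For each $\alpha\in(0,\pi)$ there is such a measure with exponent $\lfloor\frac{d-2}3\rfloor-1$.
\end{theorem}

\begin{remark}
The natural conjecture is that Theorem \ref{main}(a) holds for all $s>\frac d2$ and all $d\ge3$. We obtain this only up to an error that vanishes as $d\to\infty$. We do not compute $c_0$, $d_0$ or $d(\varepsilon)$. For large $d$, the exact threshold for positive measure remains somewhere between $\frac d6$ and $(\frac12-c_0)d$.
\end{remark}

\subsection{Applications to discrete geometry}

A cubic grid of $N$ points has $\gtrsim N^{3-2/d}$ right angles \cite{IMP}. In any well-distributed set, an obtuse angle is rarer than this by a power of $N$.

\begin{theorem}\label{discrete}
Let $d\ge d_0$ and $s=(\frac12-c_0)d$. Suppose $P\subset[0,1]^d$ has $N$ points, with $O(1)$ of them in each cube of side $N^{-1/d}$. Then a given $\alpha\in(\frac\pi2,\pi)$ is the angle of $\lesssim N^{3-1/s}$ triples from $P$.
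\end{theorem}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

If $\theta$ is within $r$ of $0$ or $\pi$, then $z$ is within $2r$ of the line through $x$ and $y$. This has probability $\lesssim r^{s-1}$, which settles $\alpha=0,\pi$. Otherwise let $k=\cos\alpha$. The function $|F_k|$ is even and bounded, so it is integrable by Theorem \ref{fourier}. Fourier inversion and the bound $a^{-1/2}\ge\frac12$ give
\begin{equation}\label{hk}
\PP(|h_k|\le r)\lesssim r .
\end{equation}
Since $|h_k|\le8|\theta-\alpha|$, Theorem \ref{main} follows.

For the corollary, let $\mu$ be a $(\frac12-c_0)d$-Frostman measure on $E$. Any set of more than $2^d$ points has an angle exceeding $\frac\pi2$ \cite{DG}, and $\PP(\theta=\pi)=0$. So there are disjoint compact sets $E_1,E_2,E_3\subset E$ of positive measure with $\frac\pi2<\theta<\pi$ on $Q=E_1\times E_2\times E_3$. Restrict the expectation defining $F_k$ to $Q$. By Theorem \ref{fourier}, $g(k)=\int F_k(t)\,dt$ is continuous on $(-1,0)$. For an approximate identity $\psi_r$, it is the locally bounded limit of $\E[1_Qa^{-1/2}\psi_r(h_k)]$. Therefore
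$$\int\varphi(k)g(k)\,dk=\E\Big[1_Q\frac{\varphi(\cos\theta)}{2a\sqrt b}\Big]\qquad(\varphi\in C_c(-1,0)).$$
Thus $\{g>0\}$ is a nonempty open subset of the compact set $\cos\theta(Q)$. \qed

\section{Proof of Theorem \ref{fourier}}

We use the large sieve in the following form. Let $K$ be a rectangular box centered at $0$ with sides at least $1$, and let $K^*$ be the box with reciprocal sides. If $\nu$ is a measure on a fixed ball, $|f|\le1$, and $\Xi$ is a $1$-separated subset of a translate of $K$, then
\begin{equation}\label{sieve}
\sum_{\xi\in\Xi}|\widehat{f\nu}(\xi)|^2\lesssim|K|\,(\nu\times\nu)\{x-x'\in K^*\}.
\end{equation}
This is Plancherel's theorem for a modulation of $f\nu$ smoothed at the scale of $K^*$. With Cauchy--Schwarz it gives $\beta_t(\mu,\mu)\lesssim|t|^{d/2-s}$.

In case (a) we may assume $s=\frac d2+\varepsilon$ and $\varepsilon\le10^{-3}$; take $\sigma=\varepsilon/20$, $D=1$, $d(\varepsilon)=1/c(\sigma)$. In case (b) take $\sigma=10^{-4}$, $D=c(\sigma)d$, $c_0=c(\sigma)/2$, $d_0=1/c(\sigma)$. Let $\lambda$ be large, and apply Theorem \ref{res} with $R=\lambda^{1+90/d}$. Frequencies comparable to $\lambda$ are then high. Put
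$$\Lambda(\xi_1,\xi_2,\xi_3)=\E\,e(\xi_1a+\xi_2b+\xi_3c).$$
Freezing $z$ and expanding $|x-y|^2$ bounds this by $\beta_{2\xi_1}$ of the laws of $x$ and $y$. The same holds for the other two sides, and for pieces of $\mu$. Hence, if $2\xi_2,2\xi_3$ are high and $|2\xi_1|\le R$,
\begin{equation}\label{triple}
|\Lambda(\xi)|\le4R^{-10}+\sum_{i,j,l}p_ip_jp_l\,1\{2\xi_1\in\Res_{ij},\ 2\xi_2\in\Res_{il},\ 2\xi_3\in\Res_{jl}\}.
\end{equation}
Restricting $x,y,z$ to Borel sets does not affect this bound.

\subsection{The right angle}\label{right}
Here $F_0(t)=\Lambda(t,t,-t)$. Let $q(t)$ be the sum of $p_ip_j$ over the pairs with $2t\in\Res_{ij}$ and $|\Res_{ij}|\le R^{2\sigma}$. Then $\int q\le R^{2\sigma}$. By Theorem \ref{res}(i), all three pairs in a triple counted in \eqref{triple} are of this kind. By Cauchy--Schwarz, the triangles in a weighted graph of edge density $q$ have density at most $q^{3/2}$. So $|F_0|\le q^{3/2}+4R^{-10}$ on $[\lambda,2\lambda]$. Also $|F_0|\lesssim\lambda^{-\varepsilon}$ there. Therefore
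$$\int_\lambda^{2\lambda}|F_0|\lesssim\lambda^{-\varepsilon/3}\int_\lambda^{2\lambda}(q+R^{-6})\lesssim\lambda^{-\varepsilon/3}R^{2\sigma}\le\lambda^{-\varepsilon/10}.$$

\subsection{Other angles}
Let $k\neq0$ and $t\in[\lambda,2\lambda]$. The substitution $u=\sqrt a\,v-\sqrt b/v$ and Fresnel's integral give
$$a^{-1/2}e(-2kt\sqrt{ab})=C_k\,t^{1/2}\int_0^\infty e\big(-kt(av^2+bv^{-2})\big)\,dv,\qquad|C_k|\approx|k|^{1/2}.$$
Let $\kappa=30/d$. Insert a smooth cutoff equal to $1$ on $[\lambda^{-\kappa},\lambda^\kappa]$ and supported in $[\frac12\lambda^{-\kappa},2\lambda^\kappa]$. If $a,b\ge\lambda^{-\kappa}$, the error is $O(\lambda^{-2})$ by repeated integration by parts. The remaining triples have probability $\lesssim\lambda^{-5}$, as $s\ge d/3$. Since $\E a^{-1}\lesssim1$, they contribute $O(\lambda^{-2})$ to either side. Replacing $v$ by $1/v$ exchanges the roles of $y$ and $z$. It therefore suffices to bound
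\begin{equation}\label{cone}
\lambda^{1/2}\int_\lambda^{2\lambda}\int_1^{2\lambda^\kappa}|\Lambda(k_1t,k_2t,-t)|\,dv\,dt,\qquad k_1=1-kv^2,\quad k_2=1-kv^{-2}.
\end{equation}
In this range $2t$ and $2k_2t$ are high, and $|2k_1t|\le R$.

Consider first the region $|2k_1t|\ge R^\sigma$, which is the whole range if $k<0$. With $\xi_1=k_1t$ we have $dv\lesssim d\xi_1/\lambda$. If a triple $(i,j,l)$ is counted in \eqref{triple} anywhere in this region, both conclusions of Theorem \ref{res} apply to it. The pairs $(\xi_1,t)$ at which it is counted then have measure at most $R^{2\sigma+0.499}$. So this region contributes
$$\lesssim\lambda^{-1/2}R^{0.499+2\sigma}\le\lambda^{-1/2000}.$$
This finishes the case $k<0$.

\subsection{The rest of the acute case}
Let $k>0$. It remains to treat the $v$ with $|k_1|\le R^\sigma/\lambda$, which form a set of measure $\lesssim R^\sigma/\lambda$. Fix such a $v$, and note that $k_2\approx1$. Write $\tilde x=(x,-|x|^2)$ and
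$$X_0=\tilde y-k_2\tilde x,\qquad X=X_0+(0,k_1a).$$
Then $k_1a+k_2b-c=(k_2-1)|z|^2+(2z,1)\cdot X$. The image of $dt\times\mu$ under $(t,z)\mapsto(2tz,t)$ has mass $\lambda$, and gives mass $\lesssim\lambda^{-s}$ to unit balls. Cauchy--Schwarz and \eqref{sieve} in $\R^{d+1}$ give
$$\int_\lambda^{2\lambda}|\Lambda(k_1t,k_2t,-t)|\,dt\lesssim\lambda^{1/2}\Big(\lambda^{d+1-s}\,\PP(|X-X'|\lesssim\lambda^{-1})\Big)^{1/2},$$
where $X'$ is an independent copy of $X$. The variables $X$ and $X_0$ differ by $O(R^\sigma/\lambda)$ in the last coordinate only. Splitting space into cubes of side $\lambda^{-1}$ and using Cauchy--Schwarz twice,
$$\PP(|X-X'|\lesssim\lambda^{-1})\lesssim R^\sigma\,\PP(|X_0-X_0'|\lesssim\lambda^{-1})\lesssim R^\sigma\,\PP(|\tilde y_1+\tilde y_2-\tilde y_3-\tilde y_4|\lesssim\lambda^{-1}),$$
with $y_1,\dots,y_4$ independent of law $\mu$. In the last event, $y_4$ is within $O(\lambda^{-1})$ of $y_1+y_2-y_3$, and $(y_1-y_3)\cdot(y_2-y_3)=O(\lambda^{-1})$. Its probability is $\lesssim\lambda^{-s-1}$ by \eqref{hk} for $k=0$, which needs only Subsection \ref{right}. The contribution to \eqref{cone} is thus
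$$\lesssim\lambda^{1/2}\cdot\frac{R^\sigma}\lambda\cdot\lambda^{1/2}(\lambda^{d-2s}R^\sigma)^{1/2}=\lambda^{-\varepsilon}R^{3\sigma/2}\le\lambda^{-\varepsilon/2}.\qquad\qed$$

\section{Proof of Theorem \ref{res}}

Put $\delta=1/R$, $\eta=\sigma/100$, $n=\lfloor d/5\rfloor$ and $B_r=B(0,r)$. Let $N_r(A)$ be the $r$-covering number of $A$.

\emph{The constant in $O(D)$ may depend on $\sigma$, but never on $d$, $D$ or $R$.} Since $D\ge1$ and $R$ is chosen last, $R^{O(D)}$ absorbs $\log R$ and any constant depending on $d,D,\sigma$. It also absorbs the effect on covering numbers of changing a scale by a factor $R^{O(1/d)}$. Write $A\prec A'$ if $A$ is covered by $R^{O(D)}$ translates of $A'$.

We need two elementary facts.

\emph{Covering.} If $A,A'\subset B_{R^2}$ and $r\ge R^{-2}$, then $A$ is covered by $C_d(\log R)N_r(A-A')/N_r(A')$ translates of $A'+B_r$. To see this, choose the translations at random from $A-A'+B_r$ and test them on an $r$-net of $A$.

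\emph{Smoothing.} Let $\tilde\nu$ be $\nu$ convolved with a probability density supported in $B_r$, where $r|t|\le\frac1{100}$. Then $\beta_t(\nu,\nu')\le2\beta_t(\tilde\nu,\nu')$, because the Fourier transform of the density can be absorbed into $g$.

\subsection{Structured measures}
Call a probability measure $\nu$ on $B$ \emph{structured} if $\nu(B(x,r))\le R^{O(D)}r^{d/2}$ for $\delta\le r\le1$, and $\nu$ is carried by a translate of a symmetric union $G\subset B_3$ of $\delta$-balls with
$$N_\delta(G)\le R^{d/2+O(D)},\qquad G+G\prec G.$$
The sets attached to $\nu',\nu_j$ are denoted $G',G_j$. For $\delta\lesssim\rho\le r\le1$ we have $N_r(G)N_\rho(G\cap B(x,r))\lesssim N_\rho(G+G)$. It follows that
\begin{equation}\label{unif}
\frac{N_\rho(G\cap B(x,r))}{N_\rho(G)}+\nu(B(x,r))\le\frac{R^{O(D)}}{N_r(G)}\le R^{O(D)}r^{d/2}.
\end{equation}
The covering fact also gives
\begin{equation}\label{dense}
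G\text{ is covered by }R^{O(D)}/\nu(A)\text{ translates of }A+B_\delta\quad\text{if }\nu(A)>0.
\end{equation}

\begin{lemma}
There is a decomposition $\mu=\mu_0+\sum p_i\mu_i$ into disjoint restrictions, with each $\mu_i$, $i\geq1$, structured and $\beta_t(\mu,\mu_0)<R^{-10}$ for all high $t$.
\end{lemma}

\begin{proof}
We have $\mu(B(x,r))\le R^Dr^{d/2}$ for $\delta\le r\le1$. Suppose that a restriction $\mu'$ of $\mu$ has $\beta_t(\mu,\mu')\ge R^{-10}$ for a high $t$. Smoothing $\mu$ at scale $\delta/100$ gives a density bounded by $R^{d/2+O(D)}$. So for some $|g|\le1$, the function $\varphi(x)=\int e(tx\cdot y)g(y)\,d\mu'(y)$ satisfies $\int_{B_2}|\varphi|^4\ge R^{-d/2-O(D)}$. Majorize $1_{B_2}$ by a function with Fourier support in $B$ and expand. This yields
$$(\mu')^{4}\{|y_1+y_2-y_3-y_4|\le1/|t|\}\ge R^{-d/2-O(D)}.$$
As $t$ is high, Cauchy--Schwarz gives the same bound with $\delta$ in place of $1/|t|$.

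Split space into $\delta$-cubes. In such a quadruple, three cubes determine the fourth up to $O_d(1)$ choices. We may therefore discard all cubes of mass below $R^{-d/2-CD}$, for a large absolute $C$. At most $R^{d/2+CD}$ cubes remain, and their corners have additive energy at least $R^{3d/2-O(D)}$. Apply the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma \cite{TV}. They give a union $A$ of at least $R^{d/2-O(D)}$ of these cubes such that $G=A-A+B_\delta$ has the two required properties. Since $\mu'(A)\ge R^{-O(D)}$, the normalized restriction of $\mu'$ to $A$ is structured. Start from $\mu'=\mu$, remove this piece, and repeat. The process stops after finitely many steps.
\end{proof}

All measures in the rest of this section are structured.

\begin{lemma}\label{compare}
If $t_j\in\Res(\nu,\nu_j)$ for $j=1,2$, with $|t_1|\ge1$ and $|t_2|\le R^{200/d}|t_1|$, then $t_2G_2\prec t_1G_1+B$.
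\end{lemma}

\begin{proof}
Let $T=|t_1|$, and smooth $\nu$ at scale $r=1/(100\max|t_j|)$. The result is carried by a translate $\Omega$ of $G+B_r$. By \eqref{unif}, its density is at most $R^{O(D)}/|\Omega|$, and $|\Omega|\ge R^{-O(D)}T^{-d/2}$. Hence there are functions $\varphi_j(x)=\int e(t_jx\cdot y)g_j(y)\,d\nu_j(y)$, with $|g_j|\le1$, such that $\int_\Omega|\varphi_j|^2\ge R^{-O(D)}|\Omega|$. Since $|\Omega-\Omega|\le R^{O(D)}|\Omega|$, averaging over $h\in\Omega-\Omega$ produces an $h$ with
$$\int_{\Omega}|\varphi_1(x)\varphi_2(x-h)|^2dx\ge R^{-O(D)}T^{-d/2}.$$
Expand as in the previous proof and freeze two of the four variables. We get a point $p$ with
$$(\nu_1\times\nu_2)\{|t_1y_1+t_2y_2-p|\le1\}\ge R^{-O(D)}T^{-d/2}.$$
For fixed $y_2$, this event has $\nu_1$-measure at most $R^{O(D)}T^{-d/2}$. So $t_2y_2$ lies in a fixed translate of $t_1G_1+B$ for a set of $y_2$ of $\nu_2$-measure at least $R^{-O(D)}$. Apply \eqref{dense} to this set.
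\end{proof}

\begin{lemma}\label{parseval}
If $t\in\Res(\nu,\nu')$ and $K$ is a box as in \eqref{sieve}, then for every $\xi$,
$$N_1\big((tG'+B)\cap(\xi+K)\big)\le R^{O(D)}|K|\sup_x\nu(x+K^*).$$
\end{lemma}

\begin{proof}
For some $|f|\le1$, the set $A$ of $y$ with $|\widehat{f\nu}(-ty)|\ge R^{-11}$ has $\nu'(A)\ge R^{-11}$. By \eqref{dense}, $tG'+B\prec tA+B$. By \eqref{sieve}, the claimed bound holds for $tA+B$.
\end{proof}

\subsection{Discs}
Let $V$ be an $n$-dimensional subspace. Say that $\nu$ \emph{fills $V$ from $r_1$ to $r_2$ with loss $L$} if $V\cap B_{r_1}$ is covered by $R^L$ translates of $G+B_{r_2}$. This persists if $r_1$ is decreased or $r_2$ is increased. Dividing $r_2$ by $R^u$ adds at most $ud+O(D)$ to the loss.

The next lemma uses the positivity of the inner product, in the form $V\cap V^\perp=\{0\}$.

\begin{lemma}\label{obstruct}
Let $T\in\Res(\nu,\nu')$ and $1\le\ell\le2T$. Suppose that $\nu$ fills $V$ from $1$ to $1/\ell$ and $\nu'$ fills $V$ from $\ell/T$ to $1/T$, both with loss $L$. Then $\ell^n\le R^{2L+O(D)}$.
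\end{lemma}

\begin{proof}
Let $K$ have sides $2\ell$ along $V$ and $2$ along $V^\perp$. The disc $V\cap B_\ell$ is covered by $R^L$ translates of $TG'+B$. One of them meets $K$ in a set with $N_1\gtrsim R^{-L}|K|$. By Lemma \ref{parseval}, some translate of $K^*$ has $\nu$-measure at least $R^{-L-O(D)}$. By \eqref{dense}, $G$ is covered by $R^{L+O(D)}$ translates of $K^*+B_\delta$. Thus $V\cap B$ is covered by $R^{2L+O(D)}$ sets whose orthogonal projections to $V$ have diameter $\lesssim1/\ell$.
\end{proof}

The following proposition is proved in Section \ref{entropy}.

\begin{proposition}\label{disc}
Let $T\in\Res(\nu,\nu')$ be positive and let $\frac1{2T}\le\rho\le R^{-\eta}$. Suppose that $zG'\prec G'+B_\rho$ for all $z\in[-1,1]$. Then $\nu'$ fills some $V$ from $1$ to $\rho$ with loss $2\eta d+O(D)$.
\end{proposition}

We also use Bourgain's theorem on multiplicative convolutions (\cite{Bo}; see also \cite{OSS}). There are $N,C,\gamma_0>0$, depending only on $\sigma$, with the following property. Let a probability measure on $[0,1]$ give mass at most $|J|^\sigma$ to every interval $J$ of length at least $1/\ell$. Then the law of the product of $N$ independent samples has Fourier transform of modulus at most $C|\xi|^{-\gamma_0}$ for $1\le|\xi|\le\ell$.

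\begin{lemma}\label{many}
Suppose $|\Res(\nu,\nu')|\ge R^\zeta$ with $\zeta\ge2\sigma$, and let $T=\max\Res(\nu,\nu')$. Then there are $V$ and $\ell$, with $R^{\zeta-\sigma}\lesssim\ell\le2T$, such that $\nu'$ fills $V$ from $1$ to $1/\ell$ and from $\ell/T$ to $1/T$, with loss $2\eta d+O(D)$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal $1$-separated set of resonances. Choose a closed interval $I$ of length $\ell\ge1$ maximizing $\#(S\cap I)/\ell^\sigma$. Comparison with $[-R,R]$ gives $\ell\gtrsim R^{\zeta-\sigma}$. By maximality, the endpoints $t'<t''$ of $I$ lie in $S$. Also by maximality, the uniform measure on $S'=((S\cap I)-t')/\ell$ satisfies the hypothesis of Bourgain's theorem.

By Lemma \ref{compare}, $tG'\prec TG'+B$ for all $t\in S$. For $z\in S'$, both $\ell$ and $z\ell$ are differences of elements of $S$. Hence
\begin{equation}\label{bottom}
\ell G'+z\ell G'\prec TG'+B .
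\end{equation}
The left side lies in $B_{6\ell}$. Lemma \ref{parseval}, with $K$ a cube, and \eqref{unif} show that its $1$-covering number is at most $R^{O(D)}\ell^{d/2}\le R^{O(D)}N_1(\ell G')$. The covering fact now gives
\begin{equation}\label{stab}
zG'\prec G'+B_{1/\ell}.
\end{equation}
At the cost of a larger constant, \eqref{stab} passes to sums, differences and products of bounded numbers $z$. It also survives a change of $z$ by $R^{1/d}/\ell$.

By Bourgain's theorem, a suitable signed sum of $O_\sigma(1)$ products of $N$ samples from $S'$ has a law $\omega$ with $0\le\widehat\omega(\xi)\le C_\sigma(1+|\xi|)^{-3}$ for $|\xi|\le\ell$. Convolve $\omega$ with a Schwartz kernel at scale $1/\ell$ whose Fourier transform is nonnegative, equals $1$ on $[-\ell/2,\ell/2]$, and vanishes outside $[-\ell,\ell]$. The result is $\gtrsim_\sigma1$ at $0$ and has Lipschitz constant $O_\sigma(1)$. So it is $\gtrsim_\sigma 1$ on an interval $[-c_\sigma,c_\sigma]$. By the decay of the kernel, each point of that interval is within $R^{1/d}/\ell$ of the support of $\omega$. Thus \eqref{stab} holds on $[-c_\sigma,c_\sigma]$, and hence on $[-1,1]$.

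Proposition \ref{disc} gives the first filling. Dilating it by $\ell$ and using \eqref{bottom} with $z=0$ gives the second.
\end{proof}

\subsection{Conclusion of the proof}
Let $\Res_{il}$ and $\Res_{jl}$ contain high frequencies. By Lemma \ref{compare}, $G_j\prec uG_i+B_\delta$ for some $u$ with $R^{-200/d}\le|u|\le R^{200/d}$. So any filling by $\mu_j$ with $r_2\gtrsim\delta$ is also a filling by $\mu_i$, with additional loss $O(D)$. Choose $c(\sigma)$ so small that the terms $O(D)$ below are at most $\eta d$. Note that $n\ge d/6$.

If (i) fails, apply Lemma \ref{many} to $(\mu_i,\mu_j)$ with $\zeta=2\sigma$, and then Lemma \ref{obstruct}. We get $\sigma d/6\le4\eta d+O(D)\le\sigma d/20$, which is false.

If (ii) fails, apply Lemma \ref{many} to $(\mu_l,\mu_j)$ with $\zeta=0.499$. The largest resonance of this pair is high. So both $\mu_i$ and $\mu_j$ fill some $V$ from $1$ to $R^{-0.498}$ and from $R^{-0.502}$ to $R^{-1}$, with loss $2\eta d+O(D)$. Let $T=R^\tau\in\Res_{ij}$ with $\tau\ge\sigma$. If $\tau\le0.503$, refine the first filling if necessary and use Lemma \ref{obstruct} with $\ell=T$. This gives
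$$\tau/6\le5\eta+2\max(\tau-0.498,0).$$
If $\tau>0.503$, use Lemma \ref{obstruct} with $\ell=R^{0.001}$, the first filling for $\mu_i$ and the second for $\mu_j$. This gives $0.001/6\le5\eta$. Both inequalities are false. \qed

\section{Proof of Proposition \ref{disc}}\label{entropy}

Let $G=G'+B_{\sqrt d\rho}$, and let $U$ be uniform on $G\cap\rho\mathbb Z^d$. Unless stated otherwise, random vectors take finitely many values in $\rho\mathbb Z^d$, and $tX$ is rounded to this lattice. Logarithms and entropies are to base $R$. Rounding, and dilation by a factor in a fixed compact subset of $(0,\infty)$, change entropies by $o(1)$ as $R\to\infty$, uniformly in the variables. The number of such steps is bounded independently of $R$, and we omit these errors.

For independent $X,Y,Z$ we have the Kaimanovich--Vershik inequality \cite{KV}
\begin{equation}\label{kv}
H(X+Y+Z)-H(X+Y)\le H(X+Z)-H(X).
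\end{equation}
Put $\Delta(X,Y)=H(X+Y)-\frac12H(X)-\frac12H(Y)$, computed with independent copies. Then $\Delta(X,Y)\ge\frac12|H(X)-H(Y)|$, and \eqref{kv} shows that $\Delta$ obeys the triangle inequality.

Call $X$ \emph{close} if $\Delta(X,U)=O(D)$. By \eqref{kv}, if $X$ is close, $Y$ is independent of $X$, and $H(X+Y)\le H(X)+O(D)$, then $X+Y$ is close. The hypothesis on $zG'$ gives $\Delta(U,tU)=O(D)$ for $t\le1$, and hence for $t\ge1$ by dilation. So dilates of close variables are close. Here $t$ ranges over any fixed compact subset of $(0,\infty)$, and the constant does not depend on that subset.

Say that a close $X$ \emph{grows at rate $i$} if the sum of $N$ independent copies has entropy at most $H(X)+O(D)+iN$ for every $N$. By \eqref{kv},
\begin{equation}\label{rate}
P,X\text{ close and }H(P+X)\le H(P)+i\ \Longrightarrow\ X\text{ grows at rate }i.
\end{equation}

\begin{lemma}\label{median}
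Let $A_1,\dots,A_m$ be identically distributed, not necessarily independent, with
$$\sum H(A_j)-H(A_1,\dots,A_m)\le g,\qquad H(A_1+\dots+A_m)\le H(A_1)+g.$$
Let $t$ be a random scalar in a fixed compact subset of $(0,\infty)$. Put $\Phi(W)=\E_t\Delta(W,tA_1)$ and $\Phi_*=\inf_W\Phi(W)$. Then for independent $W_1,\dots,W_m$,
$$\Phi(W_1+\dots+W_m)-\Phi_*\le\sum_j(\Phi(W_j)-\Phi_*)+3g.$$
\end{lemma}

\begin{proof}
Fix $t$, replace $A_j$ by $tA_j$, and take the $W$'s independent of the $A$'s. Let $P_j=W_1+\dots+W_j$, $\bar A_j=A_1+\dots+A_j$ and $\Omega_j=(\bar A_j,A_{j+1},\dots,A_m)$. Apply the chain rule to $(W_j+A_j)_{j\le m}$, revealing first the total sum and then the terms from last to first. Since further conditioning lowers entropy,
$$\sum_jH(W_j+A_j)\ge H(P_m+\bar A_m)+\sum_{j\ge2}H(W_j+A_j\mid P_j,\Omega_j).$$
Dropping $\Omega_j$ raises the $j$th term on the right by at most $I(A_j;\Omega_j)$, and
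$$\sum_{j\ge2}I(A_j;\Omega_j)=(m-1)H(A_1)-H(A_1,\dots,A_m)+H(\bar A_m)\le2g.$$
Also $H(P_m+\bar A_m)\ge H(P_m+A_1\mid A_2,\dots,A_m)\ge H(P_m+A_1)-g$. Now subtract $\frac m2H(A_1)$ and half of the identity $\sum H(W_j)=H(P_m)+\sum_{j\ge2}H(W_j\mid P_j)$. Averaging over $t$ gives
$$\sum_j\Phi(W_j)\ge\Phi(P_m)+\sum_{j\ge2}\E_p\,\Phi(W_j\mid P_j=p)-3g.$$
Each conditional term is at least $\Phi_*$.
\end{proof}

\subsection{Growth at a bounded rate}
Let $m=\lceil D\rceil+1$. Since $T$ is a resonance, there is $|g|\le1$ such that $\varphi(x)=\int e(Tx\cdot y)g(y)\,d\nu'(y)$ has $\int|\varphi|\,d\nu\ge R^{-11}$. By H\"older, $\int|\varphi|^md\nu\ge R^{-O(D)}$. Expanding $\varphi^m$, we find $|f|\le1$ such that the event
$$|\widehat{f\nu}(-T(y_1+\dots+y_m))|\ge R^{-O(D)}$$
has $(\nu')^m$-measure at least $R^{-O(D)}$. Let the unrounded variables $Y_1,\dots,Y_m$ have the law $(\nu')^m$ conditioned on this event, and let $S=\sum Y_j$. Their joint law is symmetric, and has relative entropy $O(D)$ with respect to $(\nu')^m$.

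Write $H_r$ for the entropy of the $r$-cube containing a variable, and put $r=1/T$. By \eqref{sieve} and \eqref{unif},
$$H_r(S)\le\tfrac d2\log T+O(D)\le\log N_r(G')+O(D),$$
$$H_r(Y_1\mid Y_2,\dots,Y_m)\ge\log N_r(G')-O(D).$$
Conditioning on $Y_2,\dots,Y_m$ shows that
$$H_r(S)-H_\rho(S)\ge H_r(Y_1\mid Y_2,\dots,Y_m)-\log N_\rho(G').$$
Hence $H_\rho(S)\le H(U)+O(D)$. Let $A_j$ be $Y_j$ rounded to $\rho\mathbb Z^d$. It lies in a translate of $G$ and has entropy at least $H(U)-O(D)$ by \eqref{unif}, so it is close. Thus Lemma \ref{median} applies with $g=O(D)$.

Take $t=1$, and choose $W$ with $\Phi(W)\le\Phi_*+1/m$. Since $\Phi_*\le\Phi(U)=O(D)$, the variable $W$ is close. By the lemma, the sum of $m$ independent copies of $W$ has entropy $H(W)+O(D)$. Some partial sum $P$ therefore satisfies $H(P+W)-H(P)\le O(D)/(m-1)$, and $P$ is close. By \eqref{rate}, $W$ grows at a rate $i_0$ depending only on $\sigma$.

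\subsection{Growth at a small rate}
Suppose that $X$ grows at rate $i\in[\eta,i_0]$. We find a variable growing at rate $0.9i$. Let $X_j,X_j'$ be independent copies of $X$, and let $h_N=H(X_1+\dots+X_N)\le h_1+KD+iN$. Take $m=\lceil K'D\rceil$, with $K'$ large in terms of $K$ and $\eta$.

If $h_{2m}-h_m\le0.6im$, then $h_{N+1}-h_N\le0.6i$ for some $N<2m$, and \eqref{rate} applies.

Otherwise, let $h_N'$ be the entropy of $X_1+\dots+X_N$ conditioned on $\omega=(X_j+X_j')_{j\le m}$. Conditioning only on $\sum_{j\le m}(X_j+X_j')$ gives
$$h_m'\le2h_m-h_{2m}\le h_1+KD+0.4im.$$
On the other hand, $h_1'=2h_1-h_2\ge h_1-KD-2i$. For large $K'$ it follows that $h'_{N+1}-h'_N\le0.6i$ for some $1\le N<m$.

Given $\omega$, the variables $P_\omega=X_1+\dots+X_N$ and $X_\omega=X_{N+1}$ are independent. The nonnegative quantity $H(P_\omega+X_\omega)-H(P_\omega)$ has mean at most $0.6i$. The nonnegative quantities $\Delta(P_\omega,U)$ and $\Delta(X_\omega,U)$ have mean $O(D)$. Indeed, the unconditioned variables are close, and $h_N'\ge h_1'\ge H(U)-O(D)$. By Markov's inequality, some $\omega$ makes the first quantity at most $0.9i$ and the other two $O(D)$. Now \eqref{rate} applies to $X_\omega$.

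After $O_\sigma(1)$ repetitions we have a close variable $X$ growing at rate $\eta$.

\subsection{Growth under dilations}
Let $m=\lceil K''D\rceil$, with $K''$ to be chosen. Apply Lemma \ref{median} to independent copies of $X$, so that $g=O(D)+\eta m$. Take $\log t$ uniform on $[-\log M,\log M]$, and choose $W$ with $\Phi(W)\le\Phi_*+1/m$.

As before $W$ is close, so $\Delta(W,tX)=O(D)$ for $t\in[\frac1{2M},2M]$. For $u\in[1,2]$ we have $\Phi(uW)=\E_t\Delta(W,(t/u)X)$. The laws of $t$ and $t/u$ are within total variation distance $1/\ln M$. So for $M$ large in terms of $D$ and $m$,
$$\Phi(uW)\le\Phi_*+2/m\qquad(1\le u\le2).$$
For any $u_1,\dots,u_m\in[1,2]$ and independent copies $W_j$ of $W$, the lemma gives $\Phi(\sum u_jW_j)\le O(D)+3\eta m$. Consequently, for large $K''$,
$$H\Big(\sum u_jW_j\Big)\le H(W)+O(D)+6\eta m\le H(W)+7\eta(m-1).$$
Average over independent $u_j$, uniform on $[1,2]\cap\rho\mathbb Z$. At some step the mean increase in entropy is at most $7\eta$. Fix suitable values of the earlier $u_j$. The corresponding partial sum $P$ is close, and
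\begin{equation}\label{absorb}
\E_uH(P+uW)\le H(P)+7\eta,\qquad u\text{ uniform on }[1,2]\cap\rho\mathbb Z.
\end{equation}

\subsection{Finding the disc}
Take $u,P,W,U$ independent, and put $Q=W+U$ and $Z=P+uW$. Let $W'$ be a conditionally independent copy of $W$ given $(u,Q,Z)$. Then $P'=Z-uW'$ has the law of $P$, and $W,W'\in Q-G$. By \eqref{absorb},
\begin{equation}\label{info}
I(W';u,P,W\mid Q)=I(W;Z\mid u,Q)\le H(Z\mid u)-H(P)\le7\eta.
\end{equation}
Iterate the step $P\mapsto P'$ to get a stationary Markov chain $P_0,\dots,P_n$. At step $j$, the data $(u_j,Q_j,W_j,W_j')$ are drawn from their conditional law given $P=P_{j-1}$. With $v_j=W_j-W_j'\in G+G$,
\begin{equation}\label{walk}
P_n=P_0+\sum_{j=1}^nu_jv_j+O_d(\rho).
\end{equation}
Write $\mathbf u=(u_j)$, $\mathbf v=(v_j)$ and $\rho=R^{-\tau}$.

Consider the reference law in which $P_0$, the $u_j$ and the triples $(Q_j,W_j,W_j')$ are all independent, with $W_j,W_j'$ independent given $Q_j$. By \eqref{info} and the chain rule, our chain has relative entropy at most $7\eta n$ with respect to it. Hence $H(\mathbf u\mid P_0,\mathbf v)\ge n\tau-7\eta n$. Let $\Omega$ be $P_n$ plus a fresh copy of $U$. It carries information $H(P+U)-H(U)=O(D)$ about the chain, so
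\begin{equation}\label{manyu}
H(\mathbf u\mid P_0,\mathbf v,\Omega)\ge n\tau-7\eta n-O(D).
\end{equation}

Call $j$ \emph{bad} if $v_j$ is within $R^{-\eta}$ of the span of $v_1,\dots,v_{j-1}$. Condition on the earlier steps and on $(u_j,Q_j,W_j)$. Then $W_j'$ lies in $Q_j-G$, and by \eqref{info} its conditional entropy is at least $H(W\mid Q)-7\eta=H(U)-O(D)$. For $j$ to be bad, $W_j'$ must lie within $R^{-\eta}$ of a known affine subspace of dimension less than $n$. By \eqref{unif}, this confines it to a fraction at most $R^{\eta n-\eta d/2+O(D)}\le R^{-0.3\eta d+O(D)}$ of the lattice points of $Q_j-G$. Comparing entropies, $\PP(j\text{ is bad})=O(D)/d$. The expected number of bad indices is therefore $O(D)$.

Given $P_0,\mathbf v,P_n$, recover $u_n,u_{n-1},\dots,u_1$ in turn by projecting \eqref{walk} orthogonally to the span of $v_1,\dots,v_{j-1}$. There are $O_d(R^\eta)$ choices for $u_j$ if $j$ is not bad, and $O(R)$ choices otherwise. So $H(\mathbf u\mid P_0,\mathbf v,P_n)\le\eta n+O(D)$. With \eqref{manyu}, this gives
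$$H(P_n\mid P_0,\mathbf v,\Omega)\ge n\tau-8\eta n-O(D).$$

Fix values of $P_0,\mathbf v,\Omega$ for which the conditional entropy is at least this large. Let $V$ be an $n$-dimensional subspace containing $v_1,\dots,v_n$, and let $A$ be the set of possible values of $P_n-P_0$. It has at least $\rho^{-n}R^{-8\eta n-O(D)}$ points. It lies in a translate of $G$, and within $O_d(\rho)$ of a bounded part of $V$. By the covering fact, $V\cap B$ is covered by $R^{8\eta n+O(D)}$ translates of $A+B_\rho\prec G'+B_\rho$. Since $8n\le2d$, the proof is complete. \qed

\section{Proof of Theorem \ref{alld}}

The threshold equals $s_d=\frac{d^2-d+1}{2d-1}>1$. We reduce to distances on a sphere, as in \cite{Ma}. Let $k=\lceil\dim_{\mathcal H}E\rceil\ge2$, and let $\pi_x$ be radial projection from $x$. If $E$ lies in a $k$-plane, the Marstrand--Mattila slicing theorem \cite[Chapter 10]{M95} gives $x\in E$ such that $\pi_x(E\setminus\{x\})$ has positive measure in $S^{k-1}$. The conclusion is then clear.

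Otherwise we use Ren's theorem \cite[Theorem 1.1]{Ren}: if $\dim_{\mathcal H}E\le k$ and $E$ lies in no $k$-plane, then $\sup_{x\in E}\dim_{\mathcal H}\pi_x(E\setminus\{x\})\ge\dim_{\mathcal H}E$. So some such projection carries an $s$-Frostman measure $m$ with $s_d<s<d-1$. It suffices to show that the law of $\omega\cdot\omega'$ under $m\times m$ is absolutely continuous.

Let $a_j$ be the squared $L^2$ norm of the projection of $m$ to the spherical harmonics of degree $j$. By the addition formula, the $j$th orthonormal Gegenbauer coefficient of this law is comparable to $a_jj^{-(d-2)/2}$. We therefore need $\sum a_j^2j^{2-d}<\infty$. Testing $m\times m$ against the heat kernel gives $\sum_{j\le J}a_j\lesssim J^{d-1-s}$.

Let $Y$ be a harmonic of degree $j$ with $\|Y\|_2=1$, and let $\lambda=10(j+d)$. For a constant $C$ of modulus $(2\pi)^{d/2}$,
$$\int_{S^{d-1}}e^{i\lambda r\omega\cdot\xi}Y(\xi)\,d\xi=C(\lambda r)^{1-d/2}J_{j+d/2-1}(\lambda r)Y(\omega).$$
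Debye's asymptotics give $\int_1^2|J_{j+d/2-1}(\lambda r)|\,dr\gtrsim\lambda^{-1/2}$. Integrate the identity against $dm(\omega)\,dr$, $1\le r\le2$, multiplied by the sign of the Bessel function. In the variable $r\omega$, this is a difference of two measures $\nu$ obeying the $(s+1)$-Frostman bound uniformly in $j$. For such measures, Du and Zhang \cite[Theorems 2.3 and 2.8]{DZ} prove
$$\|\widehat\nu(\lambda\,\cdot)\|^2_{L^2(S^{d-1})}\lesssim_\epsilon\lambda^{-(d-1)(s+1)/d+\epsilon}.$$
By Cauchy--Schwarz, $a_j=\sup_Y|\int Y\,dm|^2\lesssim_\epsilon j^{(d-1)(d-1-s)/d+\epsilon}$. Hence
$$\sum_{J\le j\le2J}a_j^2j^{2-d}\lesssim_\epsilon J^{(d-1-s)(2d-1)/d-(d-2)+\epsilon}.$$
The exponent is negative for small $\epsilon$, because $s>s_d$. \qed

\begin{remark}
For $d=3$, the distance theorem on surfaces of Iosevich, Liu and Xi \cite{ILX} can replace this computation, and gives $\frac54$ in place of $\frac75$.
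\end{remark}

\section{Proof of Theorem \ref{sharp}}

Take orthogonal subspaces $V_1,V_2$ of dimension $\lfloor d/2\rfloor$. Choose $r\in(0,1)$ with $\cos^2\alpha=\frac{1-r^2}{1+r^2}$. Let $\mu$ be the average of the uniform measures on three spheres centered at $0$: those of radii $1$ and $r$ in $V_1$, and that of radius $r$ in $V_2$. If $x,y,z$ lie on these spheres in this order, then $b=1+r^2$ and $c=2r^2$. So
$$\cos\theta=\frac{a+1-r^2}{2\sqrt{a(1+r^2)}}.$$
This function of $a$ has a critical point at $a=1-r^2$, where it equals $\cos\alpha$. The law of $a$ has positive density near that point. Hence $\PP(|\theta-\alpha|\le u)\gtrsim u^{1/2}$ for small $u$.

For the second claim, take a plane and three subspaces of dimension $\lfloor\frac{d-2}3\rfloor$, all mutually orthogonal. Place spheres of radius $r$ parallel to these subspaces, centered at points $p_1,p_2,p_3$ of the plane. Every triangle with one vertex on each sphere has squared sides $|p_i-p_j|^2+2r^2$. For small $r$, the $p_i$ can be chosen to make this any prescribed nondegenerate triangle. Then $\theta=\alpha$ with positive probability. \qed

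\section{Proof of Theorem \ref{discrete}}

Spread mass $1/N$ uniformly over the ball of radius $r=N^{-1/s}$ about each point of $P$. The resulting measure is $s$-Frostman, with a constant independent of $N$. Let $k=\cos\alpha$. The function $h_k$ is Lipschitz in $(x,y,z)$ and vanishes on triples with angle $\alpha$. Each such triple from $P$ therefore contributes $N^{-3}$ to $\PP(|h_k|\lesssim r)$. By \eqref{hk}, their number is $\lesssim N^3r$. \qed

\begin{thebibliography}{99}

\bibitem{BL} G. M. Bergman and H. W. Lenstra, Jr., \emph{Subgroups close to normal subgroups}, J. Algebra 127 (1989), 80--97.

\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

\bibitem{DG} L. Danzer and B. Gr\"unbaum, \emph{\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H os und von V. L. Klee}, Math. Z. 79 (1962), 95--99.

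\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019), 837--861.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025).

\bibitem{H+} V. Harangi, T. Keleti, G. Kiss, P. Maga, A. M\'ath\'e, P. Mattila and B. Strenner, \emph{How large dimension guarantees a given angle?}, Monatsh. Math. 171 (2013), 169--187.

\bibitem{ILX} A. Iosevich, B. Liu and Y. Xi, \emph{Microlocal decoupling inequalities and the distance problem on Riemannian manifolds}, Amer. J. Math. 144 (2022).

\bibitem{IMP} A. Iosevich, M. Mourgoglou and E. A. Palsson, \emph{On angles determined by fractal subsets of the Euclidean space via Sobolev bounds for bi-linear operators}, arXiv:1110.6792; Math. Res. Lett. 23 (2016), 1737--1759.

\bibitem{IP} A. Iosevich and E. A. Palsson, \emph{An improved dimensional threshold for the angle problem}, arXiv:1807.05465.

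\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

\bibitem{Ma} A. M\'ath\'e, \emph{Sets of large dimension not containing polynomial configurations}, Adv. Math. 316 (2017), 691--709.

\bibitem{M95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{OAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, 2026.

\bibitem{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068.

\bibitem{Ren} K. Ren, \emph{Discretized radial projections in $\R^d$}, arXiv:2309.04097.

\bibitem{Sch} G. Schlichting, \emph{Operationen mit periodischen Stabilisatoren}, Arch. Math. 34 (1980), 97--99.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

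\end{thebibliography}

\end{document}
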